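\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{stp}[lem]{Setup}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{ipg}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Lten}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
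\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Co-t-structures over commutative rings]{Co-t-structures on bounded derived categories of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Approximation; co-t-structure; dualizing complex; semiorthogonal decomposition; singularity category; weight structure.}

\subjclass[2020]{13D09; 13D07; 13C14; 18G80}

\begin{abstract}
We determine all co-t-structures on the bounded derived category of finitely generated modules over a commutative noetherian local ring. Up to shift, at most two are non-trivial. One comes from free resolutions. The other extends maximal Cohen--Macaulay approximation, and over a henselian ring it exists precisely when there is a dualizing complex. The classification follows from a vanishing theorem: if a morphism $Y \to X$ has the residue field as its cone and $\Ext^i(X,Y)=0$ for $i \gg 0$, then $X$ has finite projective dimension or $Y$ has finite injective dimension. We also prove that the singularity category of a local ring has no non-trivial semiorthogonal decomposition, and we classify co-t-structures over Gorenstein rings of finite Krull dimension that need not be local.
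\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring. There are two classical ways to place a finitely generated $R$-module $M$ in an exact sequence
\[
0 \longrightarrow Y \longrightarrow X \longrightarrow M \longrightarrow 0
\]
where $X$ and $Y$ come from classes with no higher extensions from the first to the second. One can take $X$ free. If $R$ is Cohen--Macaulay (CM) with a dualizing module, then by Auslander and Buchweitz \cite{AB} one can instead take $X$ maximal CM and $Y$ of finite injective dimension.

In a triangulated category, an approximation theory of this kind is called a \emph{co-t-structure} or a \emph{weight structure}; the notion is due to Pauksztello \cite{Pau} and Bondarko \cite{Bon}. For modules and for perfect complexes, it is known that the classical constructions are essentially the only ones.

\begin{thm}[Takahashi \cite{Tak}, Mifune and Tanigawa \cite{MT}, \v{S}\v{t}ov\'{\i}\v{c}ek and Posp\'{\i}\v{s}il \cite{SP}]
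\mbox{}
\begin{itemize}
\item[(a)] If $R$ is henselian, then a precovering resolving class of finitely generated modules consists of the free modules, of the maximal CM modules, or of all modules.
\item[(b)] Up to shift, the category of perfect complexes over a connected commutative noetherian ring has exactly one non-trivial co-t-structure.
\end{itemize}
\end{thm}

Part (a) was proved for Gorenstein rings in \cite{Tak}, following work of Christensen, Piepmeyer, Striuli, and Takahashi \cite{CPST} on totally reflexive modules. The Gorenstein assumption was removed only recently, in \cite{MT}.

We solve the corresponding problem for the bounded derived category $\Db(R)$ of finitely generated modules. Its t-structures have been studied in detail, see Alonso Tarr\'{\i}o, Jerem\'{\i}as L\'opez, and Saor\'{\i}n \cite{AJS}, but as far as we know its co-t-structures have been classified only for regular rings, where (b) applies. The problem does not reduce to (a) or (b). The approximating objects are complexes with no a priori bound on their amplitude, and it is not clear that any shift of $R$ is among them.

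For $n \in \mathbb{Z}$, consider the following pairs of subcategories of $\Db(R)$:
\begin{align*}
\PP_n &= \big(\{X \mid \pd X \leqslant n\},\ \{Y \mid \HH_i(Y)=0 \text{ for } i<n\}\big),\\
\II_n &= \big(\{X \mid \depth X \geqslant n\},\ \{Y \mid \id Y \leqslant n\}\big).
\end{align*}

\begin{thmA}
Every non-trivial co-t-structure on $\Db(R)$ equals $\PP_n$ or $\II_n$ for some $n \in \mathbb{Z}$. Furthermore:
\begin{itemize}
\item[(a)] The pair $\PP_n$ is always a co-t-structure.
\item[(b)] The pair $\II_n$ is a co-t-structure if and only if some $W \in \Db(R)$ has $\Ext^i(k,W) \neq 0$ for exactly one $i$. This holds if $R$ has a dualizing complex, and for henselian $R$ it holds only then.
\item[(c)] The two families coincide if $R$ is regular and are disjoint otherwise.
\end{itemize}
\end{thmA}

Thus a singular complete local ring has exactly two non-trivial co-t-structures up to shift, whether or not it is CM. In Section~\ref{sec:local} we deduce Theorem~A from the next result, which involves a single triangle and requires vanishing only in high degrees.

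\begin{thmB}
Let $Y \to X \to k \to \Sigma Y$ be an exact triangle in $\Db(R)$ with $\Ext^i(X,Y)=0$ for $i \gg 0$. Then one of the following holds.
\begin{itemize}
\item[(a)] Every $G \in \Db(R)$ with $\Ext^i(G,Y)=0$ for $i \gg 0$ has finite projective dimension.
\item[(b)] Every $G \in \Db(R)$ with $\Ext^i(X,G)=0$ for $i \gg 0$ has finite injective dimension.
\end{itemize}
In particular, $\pd X<\infty$ or $\id Y<\infty$.
\end{thmB}

The proof starts from an idea of Holm \cite{Holm}, who obtains special maximal CM preenvelopes by dualizing special precovers into the dualizing module. We dualize an approximation by an unknown class. As $k$ is self-dual, the ``preenvelope'' $k \to \Sigma Y$ becomes a second ``precover'' $N \to k$, and the hypothesis says that $X \Lten N$ is bounded. If neither (a) nor (b) holds, then the Betti numbers of both $X$ and $N$ dominate those of $k$, and this is too much growth for a bounded complex. In Section~\ref{sec:examples} we explain how Theorem~B contains the result of \cite{MT}, and we show that it fails without commutativity.

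Section~\ref{sec:sg} concerns the singularity category $\Dsg(R)$, the Verdier quotient of $\Db(R)$ by the perfect complexes. For Gorenstein isolated singularities, semiorthogonal decompositions of this category can be studied by means of its Serre functor. No such tool is needed for the following result.

\begin{thmC}
For every commutative noetherian local ring $R$, neither $\Dsg(R)$ nor its idempotent completion has a non-trivial semiorthogonal decomposition.
\end{thmC}

Over a non-local ring the two types in Theorem~A can be mixed. This is the subject of Section~\ref{sec:global}.

\begin{thmD}
Let $R$ be a connected commutative noetherian ring.
\begin{itemize}
\item[(a)] If the singular locus of $R$ is closed and has $r$ connected components, then $\Db(R)$ has at most $2^r$ non-trivial co-t-structures up to shift. If $r=1$ and $R$ has a dualizing complex, then there are exactly two.
\item[(b)] If $R$ is Gorenstein of finite Krull dimension, then the non-trivial co-t-structures on $\Db(R)$, up to shift, correspond bijectively to the ordered pairs $(\cC,\cD)$ of thick subcategories with $\Dsg(R)=\cC \times \cD$.
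\end{itemize}
\end{thmD}

\section{Preliminaries}

\begin{stp}
Unless stated otherwise, $(R,\m,k)$ is a commutative noetherian local ring, and functors are taken over $R$. Complexes are graded homologically, $\Sigma$ is the shift, and $\Ext^i(M,N)=\Hom_{\Db(R)}(M,\Sigma^iN)$. For a complex $F$, we write $F_{\leqslant n}$ for the subcomplex in degrees $\leqslant n$ and $F_{>n}=F_{\geqslant n+1}$ for the quotient by it. The thick subcategory of $\Db(R)$ generated by $M$ is denoted $\thick(M)$.
\end{stp}

For $M \in \Db(R)$ we use the invariants
\begin{align*}
\inf M &= \inf\{i \mid \HH_i(M)\neq 0\}, & \pd M &= \sup\{i \mid \Tor_i(M,k)\neq 0\},\\
\depth M &= \inf\{i \mid \Ext^i(k,M)\neq 0\}, & \id M &= \sup\{i \mid \Ext^i(k,M)\neq 0\}.
\end{align*}
The four sets are non-empty if $M \neq 0$, and $M$ is perfect if and only if $\pd M<\infty$. Passage to the completion $\widehat{R}$ affects neither these invariants nor the vanishing of $\Ext^i(M,N)$.

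\begin{dfn}
\label{dfn:cot}
A \emph{co-t-structure} on a triangulated category is a pair $(\cA,\cB)$ of full additive subcategories, closed under isomorphisms and direct summands, such that:
\begin{enumerate}
\item $\Sigma^{-1}\cA \subseteq \cA$ and $\Sigma\cB \subseteq \cB$;
\item $\Hom(\cA,\Sigma\cB)=0$;
\item every object $M$ has an \emph{approximation}, that is, an exact triangle $Y \to X \to M \to \Sigma Y$ with $X \in \cA$ and $Y \in \cB$.
\end{enumerate}
Its \emph{heart} is $\cA \cap \cB$, and its \emph{shifts} are the pairs $(\Sigma^n\cA,\Sigma^n\cB)$. It is \emph{trivial} if $\cA=0$ or $\cB=0$. It is a \emph{semiorthogonal decomposition} if $\cA$ and $\cB$ are triangulated subcategories.
\end{dfn}

By splitting approximations one sees that
\[
\cA=\{X \mid \Ext^{>0}(X,\cB)=0\} \quad\text{and}\quad \cB=\{Y \mid \Ext^{>0}(\cA,Y)=0\}.
\]
Hence both classes are closed under extensions. It also follows that two co-t-structures with $\cA \subseteq \cA'$ and $\cB \subseteq \cB'$ are equal.

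\begin{ipg}
\label{duality}
Suppose that $R$ has a dualizing complex $D$, as it does when $R$ is complete. The functor $(-)^\dagger=\RHom(-,D)$ is a duality on the derived category of complexes with finitely generated homology modules, and it preserves $\Db(R)$; see \cite[Ch.~V]{RD}. If $(\cA,\cB)$ is a co-t-structure on $\Db(R)$, then so is $(\cB^\dagger,\cA^\dagger)$. So far $R$ need not be local.

In the local case we normalize $D$ by $k^\dagger \cong k$. Then $\Ext^i(k,M)\cong\Ext^i(M^\dagger,k)$, so
\[
\pd M^\dagger=\id M \quad\text{and}\quad \inf M^\dagger=\depth M.
\]
In particular, the duality interchanges $\PP_n$ and $\II_n$.
\end{ipg}

The next lemma is standard. For modules, part (b) is due to Ischebeck \cite{Isch}.

\begin{lem}
\label{lem:top}
Let $X,Y \in \Db(R)$ be non-zero, and set $s=\sup\{i \mid \Ext^i(X,Y)\neq 0\}$.
\begin{itemize}
\item[(a)] If $\pd X<\infty$, then $s=\pd X-\inf Y$.
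\item[(b)] If $\id Y<\infty$, then $s=\id Y-\depth X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $p=\pd X$ and $j=\inf Y$, and let $(F,\partial)$ be the minimal free resolution of $X$. Then $\Ext^i(X,Y)=0$ for $i>p-j$, and
\[
\Ext^{p-j}(X,Y)\cong\Coker\Hom(\partial_p,R)\otimes\HH_j(Y)
\]
is non-zero by Nakayama's lemma.

(b) We may assume that $R$ is complete. Apply (a) to $\Ext^i(Y^\dagger,X^\dagger)\cong\Ext^i(X,Y)$ and use \ref{duality}.
\end{proof}

\begin{ipg}
\label{poincare}
The \emph{Poincar\'e series} of $M \in \Db(R)$ is the Laurent series
\[
P_M(t)=\sum_i\dim_k\Tor_i(M,k)\,t^i .
\]
Tensoring minimal resolutions gives $P_{M\Lten N}=P_MP_N$. Let $K$ be the Koszul complex on $e$ generators of $\m$. The homology of $K\otimes M$ is killed by $\m$, so we can define a Laurent polynomial
\[
h_M(t)=\sum_i\dim_k\HH_i(K\otimes M)\,t^i .
\]
The complex $K\otimes M$ is an iterated extension of shifts of $k$, and $h_M$ counts them. Thus $K\otimes M\in\thick(k)$, and there are coefficientwise inequalities
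\begin{equation}
\label{eq:bound}
P_M \,\preccurlyeq\, (1+t)^eP_M \,=\, P_{K\otimes M} \,\preccurlyeq\, h_MP_k .
\end{equation}
\end{ipg}

\section{Co-t-structures over local rings}
\label{sec:local}

This section contains the proofs of Theorems A and B. Martsinkovsky \cite{Mar} proved that over a singular ring no non-zero morphism $k\to\Sigma^ik$ factors through a perfect complex; see also Avramov and Veliche \cite{AV}. The proof of our first lemma extends this from the perfect complexes to any thick subcategory that does not contain $k$. Comparisons of Betti numbers with those of $k$ of the kind we make go back to Avramov \cite{Avr96}.

\begin{lem}
\label{lem:summand}
Let $Y\to X\to L\to\Sigma Y$ be an exact triangle in $\Db(R)$, where $L$ is a finite direct sum of shifts of $k$. If $k\notin\thick(Y)$, then the sequence
\[
0\longrightarrow\Tor_i(Y,k)\longrightarrow\Tor_i(X,k)\longrightarrow\Tor_i(L,k)\longrightarrow 0
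\]
is exact for every $i$.
\end{lem}

\begin{proof}
Suppose that some connecting map is non-zero. Then there are a shift $M$ of $Y$, a morphism $\theta\colon k\to M$, and an integer $i\geqslant 0$ with $\Tor_i(\theta,k)\neq 0$. The functor $\Ext^i(-,k)$ is the $k$-dual of $\Tor_i(-,k)$. Hence there is $\gamma\colon M\to\Sigma^ik$ such that $\alpha=\gamma\theta$ is non-zero, and for the same reason $\Tor_i(\alpha,k)\neq 0$.

Let $F$ be the minimal free resolution of $k$ and set $Q=F_{\leqslant i}$. The natural transformation $-\otimes Q\to-\otimes F$ induces isomorphisms on $\HH_i$ when evaluated at $k$ and at $\Sigma^ik$. Therefore
\[
\alpha\otimes Q\colon k\otimes Q\longrightarrow\Sigma^ik\otimes Q
\]
is non-zero on $\HH_i$. Its source and target are complexes of $k$-vector spaces with zero differential. We can thus choose an inclusion and a projection for which the composite
\[
\Sigma^ik\longrightarrow k\otimes Q\xrightarrow{\ \theta\otimes Q\ }M\otimes Q\xrightarrow{\ \gamma\otimes Q\ }\Sigma^ik\otimes Q\longrightarrow\Sigma^ik
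\]
is an isomorphism. As $Q$ is perfect, $M\otimes Q$ is in $\thick(Y)$. So is its summand $\Sigma^ik$, contrary to the assumption.
\end{proof}

The second lemma belongs to a type of result studied by Anick \cite{Ani}. We give a direct proof.

\begin{lem}
\label{lem:diverge}
If $R$ is not regular, then there is no Laurent polynomial $h$ with $P_k^2\preccurlyeq hP_k$.
\end{lem}

\begin{proof}
Write $P_k=\sum\beta_jt^j$ and let $\rho$ be its radius of convergence. One has $\rho\leqslant 1$ because every $\beta_j$ is positive, and $\rho>0$ because Betti numbers grow at most exponentially; see \cite[\S4.1]{Avr98}. If $h$ exists, then $P_k(t)\leqslant h(t)$ for $0<t<\rho$, and hence $P_k(\rho)<\infty$. We show that this is impossible.

Let $F$ be the minimal free resolution of $k$. Fix $n\geqslant 0$ and put $M=F_{\geqslant n}$. The homology of $M$ is concentrated in degree $n$, so that of $K\otimes M$ lies in degrees $n,\dots,n+e$. In these degrees it is a quotient of the homology of $K\otimes M_{\leqslant n+e}$. The latter complex has a filtration with factors $\Sigma^jK^{\beta_j}$ for $n\leqslant j\leqslant n+e$. This bounds $h_M$, and \eqref{eq:bound} yields
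\[
\sum_{j\geqslant n}\beta_jt^j \,=\, P_M(t) \,\preccurlyeq\, h_R(t)P_k(t)\sum_{j=n}^{n+e}\beta_jt^j .
\]
Set $T_n=\sum_{j\geqslant n}\beta_j\rho^j$ and $c=h_R(\rho)P_k(\rho)$, so that $1\leqslant c<\infty$. Evaluation at $\rho$ gives $T_n\leqslant c(T_n-T_{n+e+1})$, that is,
\[
T_{n+e+1}\leqslant(1-c^{-1})\,T_n \quad\text{for all } n\geqslant 0.
\]
Hence $\beta_n\rho^n\leqslant T_n$ tends to zero exponentially. The radius of convergence of $P_k$ is then larger than $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $R$ is regular, then both conclusions hold. Assume that it is not. The hypothesis ascends to $\widehat R$ and each conclusion descends from $\widehat R$, so we may assume that $R$ is complete.

For fixed $G$, the objects $M$ with $\Ext^i(G,M)=0$ for $i\gg0$ form a thick subcategory. Hence (a) holds if $k\in\thick(Y)$. Similarly, (b) holds if $k\in\thick(X)$. Suppose that $k$ is in neither subcategory.

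Set $N=(\Sigma Y)^\dagger$. The dual of the given triangle is an exact triangle
\[
\Sigma^{-1}X^\dagger\longrightarrow N\longrightarrow k\longrightarrow X^\dagger,
\]
and $k\notin\thick(X^\dagger)$ because $k^\dagger\cong k$. Lemma~\ref{lem:summand}, applied to both triangles, gives
\[
P_k\preccurlyeq P_X\quad\text{and}\quad P_k\preccurlyeq P_N .
\]
The complex $Z=X\Lten N$ has finitely generated homology modules, and
\[
Z^\dagger\cong\RHom(X,N^\dagger)\cong\RHom(X,\Sigma Y).
\]
The right-hand side has bounded homology by hypothesis. Thus $Z\cong Z^{\dagger\dagger}$ is in $\Db(R)$, and \eqref{eq:bound} gives
\[
P_k^2\,\preccurlyeq\, P_XP_N\,=\,P_Z\,\preccurlyeq\, h_ZP_k .
\]
This contradicts Lemma~\ref{lem:diverge}.
\end{proof}

\begin{prp}
\label{prp:existence}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The pair $\II_0$ is a co-t-structure.
\item[(ii)] There is $W\in\Db(R)$ with $\depth W=\id W=0$.
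\end{itemize}
Any such $W$ has support $\Spec R$. If $R$ is henselian, then it has a direct summand that is a dualizing complex.
\end{prp}

\begin{proof}
(i)$\Rightarrow$(ii): The left class of $\II_0$ does not contain $\Sigma k$, so the right class is non-zero. After shifting, we find $Y$ with $\id Y=0$. Take an approximation $Y'\to W\to Y\to\Sigma Y'$. Then $\depth W\geqslant 0$ and $\id W\leqslant 0$. Moreover $W\neq 0$, as otherwise $\id Y=\id\Sigma Y'\leqslant-1$.

(ii)$\Rightarrow$(i): Condition (2) in Definition~\ref{dfn:cot} follows from Lemma~\ref{lem:top}(b), so only (3) needs proof. For $M\in\Db(R)$ we must find a morphism $X\to M$ with $\depth X\geqslant 0$ whose cone has injective dimension $\leqslant-1$. If $\depth M\geqslant 0$, then the identity will do. Otherwise we induct on $j=-\depth M>0$.

By Lemma~\ref{lem:top}(b) one has $\Ext^{>j}(M,W)=0$ and $\Ext^{>0}(W,W)=0$. Choose a morphism $M\to\Sigma^jW^a$ whose components generate $\Ext^j(M,W)$, and complete it to a triangle $M'\to M\to\Sigma^jW^a\to\Sigma M'$. The exact sequences
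\[
\Ext^{i-j}(W,W)^a\to\Ext^i(M,W)\to\Ext^i(M',W)\to\Ext^{i-j+1}(W,W)^a
\]
show that $\Ext^i(M',W)=0$ for $i\geqslant j$. Hence $\depth M'>-j$, and by induction there is a morphism $X\to M'$ of the required kind. The cone of the composite $X\to M$ is an extension of $\Sigma^jW^a$ by the cone of $X\to M'$, so its injective dimension is $\leqslant-1$.

For the last assertions, let $D$ be the normalized dualizing complex of $\widehat R$. By \ref{duality}, the dual of $\widehat R\otimes W$ is a non-zero free module, so $\widehat R\otimes W\cong D^b$ for some $b>0$. The module-finite $R$-algebra $E=\End(W)$ thus satisfies $\widehat R\otimes E\cong\mathrm M_b(\widehat R)$. In particular, $E$ is a faithful $R$-module, and therefore $W$ has full support.

If $R$ is henselian, then a rank one idempotent of $E/\m E\cong\mathrm M_b(k)$ lifts to $E$. Idempotents split in $\Db(R)$, so $W$ has a summand $W'$ with $\widehat R\otimes W'\cong D$. Hence $\RHom(k,W')\cong k$, which means that $W'$ is dualizing \cite[Prop.~V.3.4]{RD}.
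\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(\cA,\cB)$ be a non-trivial co-t-structure, and apply Theorem~B to an approximation of $k$. It shows that all objects of $\cA$ have finite projective dimension, or that all objects of $\cB$ have finite injective dimension.

In the first case set $n=\sup\{\pd X\mid X\in\cA\}$. Both classes are non-zero, so $n$ is an integer by Lemma~\ref{lem:top}(a). That lemma also gives
\[
\cB=\{Y\mid\Ext^{>0}(\cA,Y)=0\}=\{Y\mid\inf Y\geqslant n\},
\]
and then shows that every $X$ with $\pd X\leqslant n$ is in $\cA$. Thus $(\cA,\cB)=\PP_n$.

In the second case set $n=\sup\{\id Y\mid Y\in\cB\}$. By Lemma~\ref{lem:top}(b), $n$ is an integer, $\cA$ equals $\{X\mid\depth X\geqslant n\}$, and every $Y$ with $\id Y\leqslant n$ is in $\cB$. Thus $(\cA,\cB)=\II_n$.

(a) The orthogonality follows from Lemma~\ref{lem:top}(a). If $F$ is the minimal free resolution of $M$, then $\Sigma^{-1}F_{>n}\to F_{\leqslant n}\to F\to F_{>n}$ is an approximation.

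(b) As $\II_n$ is a shift of $\II_0$, this follows from Proposition~\ref{prp:existence}.

(c) If $R$ is regular of dimension $d$, then $\pd M=d-\depth M$ and $\id M=d-\inf M$ for $M\neq0$, so $\PP_n=\II_{d-n}$. Conversely, if $\PP_n=\II_m$, then $\Sigma^{-m}k$ has finite projective dimension, and $R$ is regular.
\end{proof}

\section{Examples}
\label{sec:examples}

We first relate our results to the known ones for modules.

\begin{exa}
Let $R$ be CM of dimension $d$ with a dualizing module. The modules in the left class of $\II_d$ are the maximal CM modules, and those in the right class are the modules of finite injective dimension. So the sequences of Auslander and Buchweitz are approximations for $\II_d$.
\end{exa}

\begin{exa}
The theorem of Mifune and Tanigawa \cite{MT} follows from Theorem~B. Let $R$ be henselian, let $\cX$ be a precovering resolving class, and let $\cX^\perp$ be the class of finitely generated modules $Y$ with $\Ext^{>0}(\cX,Y)=0$. Every finitely generated module has a surjective $\cX$-cover, whose kernel is in $\cX^\perp$ by Wakamatsu's lemma. Hence $\cX$ consists of the modules $X$ with $\Ext^{>0}(X,\cX^\perp)=0$. If $\cX^\perp=0$, then $\cX$ contains all modules.

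Otherwise, apply Theorem~B to the cover of $k$. In case (a), Lemma~\ref{lem:top}(a) shows that the modules in $\cX$ are free. In case (b), the non-zero modules in $\cX^\perp$ have finite injective dimension. By Bass' formula this dimension is $\depth R$, and $R$ is CM by the solution of Bass' conjecture; see \cite[Thm.~3.1.17 and \S9.6]{BH}. Lemma~\ref{lem:top}(b) now shows that $\cX$ is the class of maximal CM modules.
\end{exa}

The next two examples mark the limits of Theorem~B.

\begin{exa}
The residue field cannot be replaced by an arbitrary module of finite length. Let $R=k[x,y]/(x^2,y^2)$, and consider the submodule $Y=yR\oplus 0$ of $X=R\oplus R/(x)$. Multiplication by $x$ on $Y\cong R/(y)$ is exact, so $\Ext^{>0}(X,Y)=0$. However, $\pd X$ and $\id Y$ are infinite.
\end{exa}

\begin{exa}
Commutativity is essential. The local algebra
\[
A=k\langle x,y\rangle/(x^2,y^2,yxy)
\]
has basis $1,x,y,xy,yx,xyx$. The left module $X=A/Ax$ has an infinite minimal free resolution in which every map is right multiplication by $x$. Its maximal submodule $Y$ has basis $y,xy$. Multiplication by $x$ on $Y$ is exact, so $\Ext_A^{>0}(X,Y)=0$. Over a finite-dimensional local algebra, a finitely generated module of finite injective dimension is injective. As $\dim_kY=2<\dim_kA$, the injective dimension of $Y$ is infinite.
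\end{exa}

\section{Semiorthogonal decompositions of the singularity category}
\label{sec:sg}

Recall that a morphism in $\Db(R)$ vanishes in $\Dsg(R)$ if and only if it factors through a perfect complex. The following lemma takes the place of Serre duality. Its proof rests on the Hopf trace formula.

\begin{lem}
\label{lem:trace}
Let $f\colon Y\to X$ be a morphism in $\Db(R)$. If $\Hom_{\Dsg(R)}(X,\Sigma^iY)=0$ for all $i\in\mathbb Z$, then $\Tor_n(f,k)=0$ for $n\gg0$.
\end{lem}

\begin{proof}
Let $F$ and $G$ be the minimal free resolutions of $X$ and $Y$, and represent $f$ by a chain map $G\to F$. Let $S$ be the quotient of $R$ by a maximal regular sequence, and choose $0\neq\sigma\in S$ with $\m\sigma=0$. A bar will denote the functor $S\otimes-$. As $S$ is perfect over $R$, the complex $\bar G$ is in $\thick(Y)$, and each $\bar G_{\leqslant n}$ is perfect.

Let $n$ be so large that $\HH_i(\bar G)=0$ for $i\geqslant n$. Given $g\in G_n$ and a linear form $\varepsilon\colon F_n\to R$, we must show that $\varepsilon(f(g))\in\m$. Define $\varphi\colon F\to\bar G_{\leqslant n}$ by
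\[
\varphi(a)=\varepsilon(a)\,\sigma\bar g\quad\text{for } a\in F_n,
\]
and by zero in the other degrees. Since $F$ and $G$ are minimal and $\m\sigma=0$, this is a chain map.

The composite of $\varphi$ with the inclusion into $\bar G$ factors through a morphism $\Sigma^nk\to\bar G$. By the choice of $n$, that morphism is zero in $\Db(R)$. Hence $\varphi$ factors in $\Db(R)$ as
\[
F\stackrel{\psi}{\longrightarrow}\Sigma^{-1}\bar G_{>n}\longrightarrow\bar G_{\leqslant n}.
\]
In $\Dsg(R)$ one has $\bar G_{>n}\cong\bar G$, so the hypothesis implies that $\psi$ factors through a perfect complex $Q$. For $m>\max\{n,\pd Q\}$ there is no non-zero morphism $Q\to\Sigma^{-1}\bar G_{>m}$. By naturality, the composite $\Sigma^{-1}\bar G_{>n}\to\bar G_{\leqslant n}\to\bar G_{\leqslant m}$ factors through $\Sigma^{-1}\bar G_{>m}$. It follows that $\varphi$ is zero in $\Db(R)$ as a morphism $F\to\bar G_{\leqslant m}$, and therefore it is null-homotopic as such.

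Regard $\varphi$ and a null-homotopy $s$ as $S$-linear maps $\bar F\to\bar G$, and set $u=\bar fs$. Then $\bar f\varphi=\partial u+u\partial$, and $u$ has only finitely many non-zero components. So the alternating sum of the traces of the components of $\bar f\varphi$ is zero. This sum equals $(-1)^n\varepsilon(f(g))\,\sigma$, and hence $\varepsilon(f(g))$ is not a unit.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\cS$ be $\Dsg(R)$ or its idempotent completion, and let $(\cA,\cB)$ be a semiorthogonal decomposition of $\cS$. For every $M\in\cS$, the object $M\oplus\Sigma M$ is isomorphic to an object of $\Dsg(R)$. Indeed, if $M$ is the image of an idempotent $\pi$, then $M\oplus\Sigma M$ is the cone of $1-\pi$.

We first show that $k$ is in $\cA$ or in $\cB$. Take an approximation $Y_0\to X_0\to k\to\Sigma Y_0$ and add its shift to it. By the calculus of fractions, the sum is isomorphic to the image of an exact triangle
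\[
Y\stackrel{f}{\longrightarrow}X\longrightarrow k\oplus\Sigma k\longrightarrow\Sigma Y
\]
in $\Db(R)$. If $k\in\thick(Y)$, then $k\in\cB$. Otherwise $\Tor_n(f,k)$ is injective for all $n$ by Lemma~\ref{lem:summand}, and it is zero for $n\gg0$ by Lemma~\ref{lem:trace}. Then $Y$ is perfect, so $Y_0=0$ and $k\in\cA$.

Suppose that $k\in\cA$, and let $M\in\Db(R)$ represent an object of $\cB$. By \ref{poincare}, the complex $K\otimes M$ is in both $\thick(k)$ and $\thick(M)$, so its image lies in $\cA\cap\cB=0$. Thus $K\otimes M$ is perfect, and by \eqref{eq:bound} so is $M$. The first paragraph now gives $\cB=0$. If $k\in\cB$, then the same argument gives $\cA=0$.
\end{proof}

\section{Non-local rings}
\label{sec:global}

In this section $R$ is any commutative noetherian ring. Truncation of projective resolutions gives the \emph{standard} co-t-structure on $\Db(R)$. Its left class consists, up to isomorphism, of the bounded complexes of finitely generated projective modules in degrees $\leqslant0$, and its right class is $\{Y\mid\inf Y\geqslant0\}$.

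For a co-t-structure $c=(\cA,\cB)$ and a prime $\p$, let $c_\p=(\cA_\p,\cB_\p)$ consist of the direct summands in $\Db(R_\p)$ of localizations of objects in $\cA$ and $\cB$. Recall that $\Ext$ commutes with localization, and that every object of $\Db(R_\p)$ is a localization. It follows that $c_\p$ is a co-t-structure. It also follows that $M$ is in $\cA$ if and only if $M_\p\in\cA_\p$ for all $\p$, and likewise for $\cB$. Thus $c$ is determined by its localizations.

If $R_\p$ is singular and $c_\p$ is non-trivial, then by Theorem~A it belongs to exactly one of the families $\PP$ and $\II$. We call this family the \emph{type} of $c$ at $\p$.

\begin{lem}
\label{lem:types}
Let $R$ be connected and let $c$ be a non-trivial co-t-structure on $\Db(R)$.
\begin{itemize}
\item[(a)] Every $c_\p$ is non-trivial.
\item[(b)] If $\q\subseteq\p$ are singular primes, then $c$ has the same type at both.
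\item[(c)] The types of $c$ at the singular primes determine it up to shift.
\end{itemize}
\end{lem}

\begin{proof}
Any two primes are joined by a finite chain in which neighbours are comparable. For $\q\subseteq\p$, the pair $c_\q$ is a localization of $c_\p$.

(a) If $c_\p$ is non-trivial, then its heart contains an object of full support, by Theorem~A and Proposition~\ref{prp:existence}. So $c_\q$ is non-trivial for all $\q\subseteq\p$. Hence each of the conditions $\cA_\p=0$ and $\cB_\p=0$ passes in both directions between comparable primes. If one of them holds at some prime, then it holds at all primes, and $c$ is trivial.

(b) Finite projective dimension and finite injective dimension are preserved by localization. Over a singular local ring, the first property holds throughout the left class only for type $\PP$, and the second holds throughout the right class only for type $\II$.

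(c) Let $c'$ be non-trivial with the same types as $c$. By Theorem~A there is, for each $\p$, a unique integer $n(\p)$ with $c'_\p=\Sigma^{n(\p)}c_\p$. Localization gives $n(\q)=n(\p)$ for $\q\subseteq\p$. Hence $n$ is constant and $c'=\Sigma^nc$.
\end{proof}

\begin{proof}[Proof of Theorem D]
(a) By Lemma~\ref{lem:types}(b), the type is constant on each connected component of the singular locus. The bound now follows from Lemma~\ref{lem:types}(c). If $R$ has a dualizing complex, then the standard co-t-structure has type $\PP$ everywhere, while its dual has type $\II$ everywhere.

(b) Over a Gorenstein local ring, the heart of $\PP_n$ or $\II_n$ contains exactly one shift of the ring. By connectedness, every non-trivial co-t-structure on $\Db(R)$ therefore has exactly one shift whose heart contains $R$. Call such a co-t-structure \emph{normalized}.

Let $c=(\cA,\cB)$ be normalized, and let $V$ be the set of singular primes where it has type $\II$. Define thick subcategories of $\Dsg(R)$ by
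\begin{align*}
\cC_c&=\{M\mid M_\p\text{ is perfect for all }\p\notin V\},\\
\cD_c&=\{M\mid M_\p\text{ is perfect for all }\p\in V\}.
\end{align*}
By Buchweitz \cite{Buch}, $\Dsg(R)$ is the stable category of maximal CM modules, so its morphism groups commute with localization. Hence there are no non-zero morphisms between $\cC_c$ and $\cD_c$ in either direction. Over each $R_\p$, the complexes of finite injective dimension are the perfect ones, so $\cA$ maps into $\cC_c$ and $\cB$ maps into $\cD_c$. Approximations thus split in $\Dsg(R)$, and $\Dsg(R)=\cC_c\times\cD_c$.

Conversely, let $\Dsg(R)=\cC\times\cD$. Use the same letters for the preimages of $\cC$ and $\cD$ in $\Db(R)$, and put
\[
\cA'=\{X\in\cC\mid\Ext^{>0}(X,R)=0\},\qquad \cB'=\{Y\in\cD\mid\inf Y\geqslant0\}.
\]
Both classes contain $R$. We verify conditions (2) and (3) in Definition~\ref{dfn:cot}; the other requirements are clear.

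Let $X\in\cA'$ and $Y\in\cB'$, and let $G$ be a resolution of $Y$ by finitely generated projective modules in degrees $\geqslant0$. A morphism $X\to\Sigma Y$ factors through a perfect complex, and hence through some $\Sigma G_{\leqslant n}$. It is therefore zero, since $\Ext^{>0}(X,R)=0$.

Given $M\in\Db(R)$, choose a morphism $X_0\to M$ in $\Db(R)$ with $X_0\in\cC$ and with cone in $\cD$. The ring $R$ is a dualizing complex for itself. By \ref{duality}, the dual of the standard co-t-structure provides a morphism $X_1\to X_0$ with perfect cone and $\Ext^{>0}(X_1,R)=0$. Thus $X_1\in\cA'$, and the cone $Z$ of $X_1\to M$ is in $\cD$. Take a standard approximation $Y\to Q\to Z\to\Sigma Y$; then $Q\in\cA'$ and $Y\in\cB'$. Complete the composite $M\to Z\to\Sigma Y$ to a triangle $Y\to X\to M\to\Sigma Y$. By the octahedral axiom, $X$ is an extension of $Q$ by $X_1$, so $X\in\cA'$. Hence $c'=(\cA',\cB')$ is a normalized co-t-structure.

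It remains to see that the constructions are mutually inverse. If $(\cC,\cD)=(\cC_c,\cD_c)$, then $\cA\subseteq\cA'$ and $\cB\subseteq\cB'$ because $R$ is in the heart of $c$. So $c=c'$. For arbitrary $(\cC,\cD)$, every object of $\cC$ has a shift in $\cA'$, and every object of $\cD$ has a shift in $\cB'$. Thus $\cC\subseteq\cC_{c'}$ and $\cD\subseteq\cD_{c'}$. As both pairs are product decompositions, these inclusions are equalities.
\end{proof}

The bound in Theorem~D(a) is sharp, but it is not always attained.

\begin{exa}
Let $R$ be the coordinate ring of an integral affine Gorenstein curve with $r$ singular points, and let $V$ be any set of singular points. A finitely generated torsion-free module $M$ has a submodule $M'$ of finite colength that agrees with $M$ at the points of $V$ and is free at the other singular points. The sequences $0\to M'\to M\to M/M'\to0$ show that $\Dsg(R)$ is the product of its parts supported on $V$ and off $V$. So there are exactly $2^r$ non-trivial co-t-structures up to shift.
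\end{exa}

\begin{exa}
The curve with coordinate ring $R=k[x,y]/(y(y-x^2+x))$ has two smooth components that meet in two nodes, so $r=2$. For $M\in\Db(R)$, let $\delta(M)$ be the difference between the Euler characteristics of $M$ at the two generic points. The function $\delta$ is additive on exact triangles, and it vanishes on every complex that is perfect at one of the nodes. If a co-t-structure had different types at the two nodes, then $\delta$ would vanish on both its classes, and hence on all of $\Db(R)$. But $\delta(R/(y))=\pm1$. So there are only two non-trivial co-t-structures up to shift.
\end{exa}

\end{document}
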